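\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\XX}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\zc}{zc}
\DeclareMathOperator{\nc}{nc}
\DeclareMathOperator{\yy}{yy}
\DeclareMathOperator{\ci}{ci}

\title[ASEP and crossed intervals]{Crossed intervals of permutations\\ and exclusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Br\"and\'en, Leander and Visontai expressed the stationary distribution of the three-parameter asymmetric exclusion process as a sum over colored permutations, with the exponent of $q$ read off from a recursively built tree. We show that this exponent counts the intervals in which the orbit of the left endpoint leaves on the right and the orbit of the right endpoint leaves on the left. This gives a short and self-contained proof of their formula, carried out directly on the cycles.
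\end{abstract}

\maketitle

\section{Introduction}

A letter $i$ is an \emph{excedance} of a permutation $\sigma$ if $\sigma(i)>i$. Recording the set $\XX(\sigma)$ of excedances, and not only its size, turns the Eulerian polynomial into the multivariate polynomial
$$
\sum_{\sigma\in\sym_{n+1}}\ \prod_{i\in\XX(\sigma)}x_i .
$$
Ehrenborg and Steingr\'imsson \cite{ES} found a simple recursion for its coefficients.

A weighted form of that recursion governs the \emph{asymmetric exclusion process} (ASEP), as shown by Liggett \cite{Lig} and by Derrida, Evans, Hakim and Pasquier \cite{DEHP}. Corteel and Williams \cite{CW1} solved it with permutation tableaux, and later reproved their formula by means of a Markov chain on the tableaux \cite{CW2}. For bijections between tableaux, trees and permutations see \cite{Nad} and the recent paper \cite{CKMN}. The main theorem of Br\"and\'en, Leander and Visontai \cite[Theorem~4.3]{BLV} writes the stationary distribution as a sum over $r$-colored permutations, weighted by their cycles and their \emph{yin-yang pairs}. Their proof, which is the only one we know of, builds a recursive bijection from permutations to the alternative trees of Nadeau \cite{Nad}. It then derives the recursion by studying descendants in these trees, extends both steps to decorated trees, and quotes the ansatz of \cite{Lig,DEHP}.

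Here we prove the same theorem, for all $\alpha,\beta>0$, $q\ge0$ and $r\ge2$, with no bijection to trees or tableaux (Theorem~\ref{main}). The new ingredient is that $i<j$ is a yin-yang pair exactly when the orbit of $i$ leaves the interval $[i,j]$ on the right and the orbit of $j$ leaves it on the left. In this form the statistic is not recursive, and its behavior when two neighboring letters are fused or interchanged can be seen on the cycles themselves. The colors are summed out at the end. The uncolored formula \cite[Theorem~3.4]{BLV} follows as well (Corollary~\ref{uncolored}).

No outside result is used, apart from the uniqueness of the stationary distribution of a finite irreducible Markov chain, but two ideas are borrowed. The telescoping in Section~\ref{secEP} is the cancellation argument of \cite{DEHP} written with polynomials; see also \cite{BCEPR}. The division into fusing and interchanging in Section~\ref{secCI} is the usual way of proving such a recursion. It goes back to \cite{ES} in the unweighted case, and it is applied to trees in \cite{BLV}.

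\section{Exclusion processes}\label{secEP}

Fix $\alpha,\beta>0$ and $q\ge0$, with the convention $0^0=1$. The ASEP on $n\ge1$ sites is the continuous time Markov chain on the words $\eta\in\{0,1\}^n$ with transitions
$$
0v\xrightarrow{\ \alpha\ }1v,\qquad
u10v\xrightarrow{\ 1\ }u01v,\qquad
u01v\xrightarrow{\ q\ }u10v,\qquad
u1\xrightarrow{\ \beta\ }u0,
$$
where $u,v$ are words and the rates are written above the arrows. In the notation of \cite{BLV} this is the case $\gamma=\delta=0$. Every state can reach, and be reached from, $0\cdots0$, so there is a unique stationary distribution $\mu$. Its \emph{partition function} is $\sum_\eta\mu(\eta)\xx^\eta$, where $\xx^\eta=x_1^{\eta(1)}\cdots x_n^{\eta(n)}$.

\begin{theorem}[\cite{Lig,DEHP}]\label{ansatz}
Let $\wt{\cdot}$ be a nonnegative function on binary words, equal to $1$ on the empty word, such that for all words $u,v$,
\begin{equation}\label{rel}
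\alpha\wt{0v}=\wt{v},\qquad \beta\wt{u1}=\wt{u},\qquad
\wt{u10v}=\wt{u0v}+\wt{u1v}+q\wt{u01v}.
\end{equation}
Then the partition function is a constant multiple of $P_n=\sum_{\eta\in\{0,1\}^n}\wt{\eta}\xx^\eta$.
\end{theorem}

\begin{proof}
Sum $\mathrm{rate}(\eta\to\eta')\,\wt{\eta}\,(\xx^{\eta'}-\xx^{\eta})$ over all transitions. The coefficient of $\xx^\eta$ in this sum is the flow into $\eta$ minus the flow out of $\eta$. Since $\wt{0\cdots0}=\alpha^{-n}>0$, it suffices to show that the sum vanishes. Put
$$
G_k=(x_k-1)\,P_{n-1}(x_1,\ldots,x_{k-1},x_{k+1},\ldots,x_n).
$$
By \eqref{rel}, the transitions $0v\to1v$ contribute $G_1$, the transitions $u1\to u0$ contribute $-G_n$, and the jumps between the sites $k$ and $k+1$ contribute
$$
\sum_{|u|=k-1,\ |v|=n-k-1}\bigl(\wt{u0v}+\wt{u1v}\bigr)(x_{k+1}-x_k)\,\xx^{u00v}=G_{k+1}-G_k .
$$
The equality holds because $x_{k+1}-x_k=(x_{k+1}-1)x_k^e-(x_k-1)x_{k+1}^e$ for $e=0,1$. These contributions add up to zero.
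\end{proof}

\section{Crossed intervals}\label{secCI}

A \emph{typed permutation} $\pi$ is a permutation $\sigma$ of $[n]=\{1,\ldots,n\}$ in which each cycle is declared to be of type \emph{zero} or \emph{non-zero}. Let $\PP_n$ be the set of these, and let $\zc(\pi)$ and $\nc(\pi)$ count the cycles of the two types.

Let $I=[i,j]$ be an interval in $[n]$ and let $m\in I$. We say that $m$ \emph{leaves $I$ on the left} or \emph{on the right} according as the first term outside $I$ of the orbit $m,\sigma(m),\sigma^2(m),\ldots$ is less than $i$ or greater than $j$. If the whole cycle of $m$ lies in $I$, its type decides: zero counts as left, and non-zero as right.

The interval $[i,j]$ is \emph{crossed} if $i$ leaves it on the right and $j$ leaves it on the left. Let $\ci(\pi)$ be the number of crossed intervals. A singleton is never crossed.

Let $\XX(\pi)$ be the set of letters $i$ that leave $[i,i]$ on the right. Thus $i\in\XX(\pi)$ if and only if $\sigma(i)>i$ or $i$ is a non-zero fixed point. The \emph{word} of $\pi$ is the indicator of $\XX(\pi)$ in $\{0,1\}^n$. Directly from the definitions,
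\begin{equation}\label{ends}
\begin{aligned}
i\notin\XX(\pi)&\ \Longrightarrow\ i\text{ leaves }[i,j]\text{ on the left},\\
j\in\XX(\pi)&\ \Longrightarrow\ j\text{ leaves }[i,j]\text{ on the right}.
\end{aligned}
\end{equation}
So every crossed interval $[i,j]$ is a \emph{candidate}, by which we mean that $i\in\XX(\pi)$ and $j\notin\XX(\pi)$.

For example, let $\pi$ consist of the zero fixed point $3$ and the non-zero cycle $1\to4\to5\to7\to6\to2\to1$. Its word is $1001100$, and its crossed intervals are $[1,3]$, $[4,6]$ and $[5,6]$.

Give $\pi$ the \emph{weight} $\alpha^{-\zc(\pi)}\beta^{-\nc(\pi)}q^{\ci(\pi)}$, and let $\wt{\eta}$ be the total weight of the typed permutations with word $\eta$.

\begin{theorem}\label{typed}
This function $\wt{\cdot}$ satisfies \eqref{rel}. Consequently the partition function of the ASEP on $n$ sites is a constant multiple of
\begin{equation}\label{typedsum}
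\sum_{\pi\in\PP_n}\alpha^{-\zc(\pi)}\beta^{-\nc(\pi)}q^{\ci(\pi)}\prod_{i\in\XX(\pi)}x_i .
\end{equation}
\end{theorem}

\begin{proof}
The word of $\pi$ begins with $0$ exactly when $1$ is a zero fixed point, and it ends with $1$ exactly when $n$ is a non-zero fixed point. Such a letter lies in no candidate and in no other orbit. Deleting it gives the first two relations.

Now let $\pi$ have the word $u10v$, with the displayed letters in positions $k$ and $k+1$. Call an interval \emph{unsplit} if it contains both or neither of $k$ and $k+1$. A candidate cannot end at $k$ or begin at $k+1$, so all candidates are unsplit. There are two cases, and in both of them every cycle keeps its type.

\smallskip
\emph{Case 1: $\sigma(k)=k+1$ or $\sigma(k+1)=k$.}
Fuse these two consecutive letters of a cycle into one, and relabel by the weakly increasing surjection $f:[n]\to[n-1]$ with $f(k)=f(k+1)$. The result $\pi'$ has the word $uev$ with $e\in\{0,1\}$.

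Each $\pi'$ with such a word arises exactly once. Indeed, to undo the fusion we must replace $k$ by $k\to k+1$ or by $k+1\to k$. If $k$ is a fixed point of $\pi'$, both choices give the same $2$-cycle and the word $u10v$. Otherwise they give the words $u1ev$ and $ue0v$, exactly one of which is $u10v$.

The map $I\mapsto f(I)$ is a bijection from the unsplit intervals to all intervals in $[n-1]$, and it takes endpoints to endpoints. Moreover $f$ takes orbits to orbits, up to repeated terms, and it takes the letters on either side of an unsplit $I$ to the same side of $f(I)$. So $m$ leaves $I$ on the same side as $f(m)$ leaves $f(I)$. Hence $\ci(\pi)=\ci(\pi')$, and this case contributes $\wt{u0v}+\wt{u1v}$.

\smallskip
\emph{Case 2: $\sigma(k)\ne k+1$ and $\sigma(k+1)\ne k$.}
Form $\pi'$ by applying the transposition $s=(k\ \,k+1)$ to the letters of the cycles. Since $s$ preserves the order of every pair other than $\{k,k+1\}$, the word of $\pi'$ is $u01v$. A typed permutation with that word never sends one of $k,k+1$ to the other, so each of them arises exactly once.

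The interval $[k,k+1]$ is crossed in $\pi$. The remaining candidates $I=[i,j]$ of $\pi$ correspond bijectively to the candidates $I'=[s(i),s(j)]$ of $\pi'$. As $I$ is unsplit, $s$ preserves $I$ and the sets of letters on either side of it. So $s(i)$ and $s(j)$ leave $I$ under $\pi'$ on the same sides as $i$ and $j$ do under $\pi$. Now $I'=I$ unless $i=k$ or $j=k+1$, and then $I'$ is $I$ with that endpoint removed. The removal does not affect the side on which a letter of $I'$ leaves under $\pi'$: by \eqref{ends}, an orbit that reaches the left endpoint $k\notin\XX(\pi')$ was about to leave $I$ on the left anyway, and one that reaches the right endpoint $k+1\in\XX(\pi')$ was about to leave on the right. Hence $\ci(\pi)=\ci(\pi')+1$, and this case contributes $q\wt{u01v}$.

\smallskip
This proves \eqref{rel}, and Theorem~\ref{ansatz} gives \eqref{typedsum}.
\end{proof}

\section{Yin-yang pairs and colored permutations}

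Let $r\ge2$. An \emph{$r$-colored permutation} is a pair $\pi=(\kappa,\sigma)\in\ZZ_r\wr\sym_n$, where $\sigma\in\sym_n$ and $\kappa:[n]\to\ZZ_r$. It determines a typed permutation: a cycle is of type zero if and only if its largest letter has color $0$. The statistics $\zc$, $\nc$ and $\XX$ of \cite{BLV} are those of this typed permutation. In particular $\XX$ is the excedance set of Steingr\'imsson \cite{St}.

The remaining statistic of \cite{BLV} also depends only on the typed permutation. It is defined by assigning to each $m\in[n]$ a \emph{parent} $p(m)\in[0,n+1]$. Write the cycle $a_1\to\cdots\to a_\ell\to a_1$ as the string $a_1\cdots a_\ell$. Let each zero cycle end in its largest letter, which gets the parent $0$. Let each non-zero cycle end in its smallest letter, which gets the parent $n+1$. Then process each string $Wt$ with $W$ nonempty as follows.
\begin{itemize}
\item If $t$ is its largest letter, cut $W$ after every right-to-left minimum. Each piece then ends in its smallest letter.
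\item If $t$ is its smallest letter, cut $W$ after every right-to-left maximum. Each piece then ends in its largest letter.
\end{itemize}
The last letter of each piece gets the parent $t$, and the pieces are processed in the same way. A pair $1\le i<j\le n$ is \emph{yin-yang} if $p(j)<i<j<p(i)$, and $\yy(\pi)$ is the number of such pairs.

\begin{proposition}\label{dict}
A pair $i<j$ is yin-yang if and only if $[i,j]$ is crossed. Thus $\yy=\ci$.
\end{proposition}

\begin{proof}
Whenever a string $Wt$ is processed, all letters of $W$ lie strictly between $t$ and $p(t)$ in value. This is clear for the initial strings, and the cutting rule passes it on to the pieces. Together with the cutting rule, it shows that if $p(m)\in[n]$, then
\begin{itemize}
\item[(a)] the orbit runs from $m$ to $p(m)$ through values between $m$ and $p(m)$;
\item[(b)] $m$ lies strictly between $p(m)$ and $p(p(m))$.
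\end{itemize}

Let $I=[i,j]$. If $m\in I$ and $p(m)\notin I$, then $m$ leaves $I$ on the side where $p(m)$ lies. For $p(m)\in[n]$ this follows from (a). For $p(m)=0$ or $n+1$ it holds because $m$ is the largest letter of a zero cycle or the smallest letter of a non-zero cycle, respectively.

In particular $i$ leaves $I$ on the right if $p(i)>j$, and on the left if $p(i)<i$. If $p(i)\in I$, then $i$ leaves $I$ on the same side as $p(i)$ by (a), and this is the left side since $p(p(i))<i$ by (b). So $i$ leaves $I$ on the right if and only if $p(i)>j$. Symmetrically, $j$ leaves $I$ on the left if and only if $p(j)<i$.
\end{proof}

\begin{theorem}[Br\"and\'en, Leander and Visontai]\label{main}
Let $\alpha,\beta>0$, $q\ge0$ and $r\ge2$. Up to a constant factor, the partition function of the ASEP on $n$ sites equals
\begin{equation}\label{colorsum}
\sum_{\pi\in\ZZ_r\wr\sym_n}
\left(\frac r\alpha\right)^{\zc(\pi)}
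\left(\frac r{(r-1)\beta}\right)^{\nc(\pi)}
q^{\yy(\pi)}\prod_{i\in\XX(\pi)}x_i .
\end{equation}
For $\alpha=r$ and $\beta=r/(r-1)$ this is $\sum_\pi q^{\yy(\pi)}\prod_{i\in\XX(\pi)}x_i$.
\end{theorem}

\begin{proof}
Each $\pi\in\PP_n$ comes from exactly $r^n(1/r)^{\zc(\pi)}((r-1)/r)^{\nc(\pi)}$ colorings. By Proposition~\ref{dict}, the sum \eqref{colorsum} is therefore $r^n$ times \eqref{typedsum}.
\end{proof}

\begin{remark}
In Theorems~4.1 and~4.3 of the arXiv version of \cite{BLV} the symbols $\zc$ and $\nc$ are interchanged. This is a misprint, since the construction there attaches the zero cycles to $0$ and leads to \eqref{colorsum}. The case $n=1$ confirms it. There $\mu(1)/\mu(0)=\alpha/\beta$, in agreement with \eqref{colorsum}, whereas the interchanged exponents would give $(r-1)^2\beta/\alpha$.
\end{remark}

Finally we deduce the uncolored formula. For $\tau\in\sym_{n+1}$, let $c(\tau)$ be the number of cycles. Write the cycle containing $t=n+1$ as $Wt$, and let $c'(\tau)$ be the number of right-to-left minima of $W$. The parents, and hence $\yy(\tau)$, are defined by treating all cycles of $\tau$ as zero cycles.

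\begin{corollary}[Br\"and\'en, Leander and Visontai]\label{uncolored}
Let $\alpha,\beta>0$ and $q\ge0$. Up to a constant factor, the partition function of the ASEP on $n$ sites equals
$$
\sum_{\tau\in\sym_{n+1}}\alpha^{-c(\tau)}\beta^{-c'(\tau)}q^{\yy(\tau)}\prod_{i\in\XX(\tau)}x_i .
$$
\end{corollary}

\begin{proof}
Apply Foata's fundamental transformation \cite{FS} to $W$: cut it after its right-to-left minima and close each piece into a cycle. Declare these cycles non-zero and the other cycles of $\tau$ zero. This is a bijection $\tau\mapsto\pi$ onto $\PP_n$, since $W$ is recovered by listing the non-zero cycles, each ending in its minimum, in increasing order of their minima.

Clearly $c(\tau)=\zc(\pi)+1$ and $c'(\tau)=\nc(\pi)$. The cut is the first step in assigning the parents of $\tau$, so $\yy(\tau)=\yy(\pi)=\ci(\pi)$. Within $[n]$, only the last letters of the pieces change their images, and they belong to both $\XX(\tau)$ and $\XX(\pi)$. The sum is therefore $\alpha^{-1}$ times \eqref{typedsum}.
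\end{proof}

\end{document}
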